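\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{Bootstrapping and $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand\LL{\mathcal{L}}
\newcommand\op{\overline P}

\begin{document}

\begin{abstract}
A theorem of Kim and Stanton predicts the length of the recurrence
obtained when a generating function of orthogonal polynomials is
multiplied by $(yt;q)_\infty$. It is proved here in a few lines, from
one $q$-difference equation, and the recurrence itself is found. The
argument extends to other infinite products. A similar shift gives the
Askey-Wilson mixed moments without a chain of connection coefficients.
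\end{abstract}

\maketitle

\section{Introduction}

The continuous $q$-Hermite, continuous big $q$-Hermite, and
Al-Salam-Chihara polynomials are the first three levels of the
Askey-Wilson hierarchy \cite{AW}. Their generating functions differ by
factors of the form $(yt)_\infty$. In \cite[Theorem~3.1]{KS} Kim and
Stanton show that, for a large class of orthogonal polynomials, such a
factor always leads to a finite recurrence, and they determine its
length. Their proof works with coefficients, and passes through two
lemmas on auxiliary families in which $y$ is shifted by powers of $q$.
We know of no other proof in the literature.

Our main purpose is to give a simpler proof of this result, see
Theorem~\ref{thm:main}. We shift $t$ rather than $y$. The three-term
recurrence is written as a $q$-difference equation, the equation is
multiplied by $(yt)_\infty$, and the new recurrence is read off. No
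lemma or summation formula is used. The passage between recurrences and
$q$-difference equations is a standard technique, see Kauers and
Koutschan \cite{KK}. What we add is the observation that here it yields
the exact form and length of the recurrence, with no elimination.

Two variants are stated in \cite{KS} without proof. We obtain both in
\S~\ref{sec:other}, where the length in one of them is corrected.

Finally, \S~\ref{sec:AW} treats the other principal result of
\cite{KS}, the formula for the Askey-Wilson mixed moments. Its four
bootstrapping steps are replaced by a single expansion. That section is
independent of the rest of the paper.

Our notation follows Gasper and Rahman \cite{GR}, with
$(a)_n=(a;q)_n$. Results of \cite{KS} are quoted and numbered as in the
arXiv version of March 2014.

\section{Generating functions}
\label{sec:gf}

In this section $q$ is not a root of unity, and all series are formal
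power series in $t$. The only property of $(yt)_\infty$ that we need is
\begin{equation}
\label{eq:shift}
(yt)_\infty=(yt)_j\,(yq^jt)_\infty,\qquad j\ge0.
\end{equation}
As in \cite{KS}, a \emph{$d$-term recurrence relation} for polynomials
$P_n(x)$ is a relation
\[
P_{n+1}=(Ax-b_n^{(0)})P_n-b_n^{(1)}P_{n-1}-\dots-b_n^{(d-2)}P_{n-d+2},
\qquad n\ge0,
\]
in which $A$ and the $b_n^{(i)}$ do not depend on $x$, and $P_n=0$ for
$n<0$.

\begin{thm}[{\cite[Theorem 3.1]{KS}}]
\label{thm:main}
Suppose that $p_{-1}=0$, $p_0=1$, and
$p_{n+1}=(Ax-b_n)p_n-\lambda_np_{n-1}$ for $n\ge0$, where
\[
b_n=\sum_{j=0}^r c_jq^{jn},\qquad
\lambda_n=(1-q^n)\sum_{j=0}^s d_jq^{jn}.
\]
Define $P_n=P_n(x,y)$ by
\[
F(t)=\sum_{n=0}^\infty p_n\frac{t^n}{(q)_n},\qquad
G(t)=(yt)_\infty F(t)=\sum_{n=0}^\infty P_n\frac{t^n}{(q)_n}.
\]
Then the $P_n$ satisfy a $d$-term recurrence relation with
$d=\max(r+2,s+3)$.
\end{thm}

We put $c_j=0$ for $j>r$ and $d_j=0$ for $j>s$. The zero polynomial may
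be given degree $-\infty$; if $r=s=-\infty$, read $d=2$.

\begin{proof}
Multiply $Axp_n=p_{n+1}+b_np_n+\lambda_np_{n-1}$ by $t^n/(q)_n$ and sum
over $n\ge0$:
\begin{equation}
\label{eq:F}
AxF(t)=\frac{F(t)-F(qt)}{t}+\sum_{j\ge0}(c_j+d_jq^jt)F(q^jt).
\end{equation}
Now multiply by $(yt)_\infty$. By \eqref{eq:shift} this turns $F(q^jt)$
into $(yt)_jG(q^jt)$, so
\begin{equation}
\label{eq:G}
AxG(t)=\frac{G(t)-G(qt)}{t}+yG(qt)
+\sum_{j\ge0}(c_j+d_jq^jt)(yt)_j\,G(q^jt).
\end{equation}
Take the coefficient of $t^n/(q)_n$. The left side gives $AxP_n$, and
the fraction gives $P_{n+1}$. The rest is a linear combination, with
coefficients free of $x$, of terms $t^iG(q^jt)$ with
$0\le i\le\max(0,r,s+1)=d-2$. Such a term gives
\begin{equation}
\label{eq:coef}
q^{j(n-i)}\frac{(q)_n}{(q)_{n-i}}\,P_{n-i}
\end{equation}
if $i\le n$, and $0$ otherwise. This is a $d$-term recurrence relation.
\end{proof}

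\begin{remark}
The case $j=1$ of \eqref{eq:shift} also underlies
\cite[Lemma~3.2]{KS}, where it is read as a change of $y$. Reading it
as a change of $t$ keeps us within one family of polynomials. The
$q$-binomial expansion and the two $q$-binomial coefficient identities
used for \cite[Lemma~3.3]{KS} are then unnecessary, and so is the
reduction of the families $P_n(x,yq^{1-j})$ to a single one. We have
not used the hypothesis in \cite{KS} that $b_n$ and $\lambda_n$ are
independent of $y$.
\end{remark}

\begin{remark}
\label{rem:sharp}
Equation \eqref{eq:G} also shows that the length is exact, compare
\cite[Remark~3.4]{KS}. Let $A,q,y\ne0$, let $r$ and $s$ be the true
degrees, and suppose that $D=\max(r,s+1)\ge1$. Only $j=D-1$ and $j=D$
contribute a factor $t^D$ to the sum in \eqref{eq:G}. So for $n\ge D$,
\eqref{eq:coef} gives
\begin{equation}
\label{eq:last}
b_n^{(D)}=\frac{(q)_n}{(q)_{n-D}}(-y)^{D-1}
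q^{\binom D2+(D-1)(n-D)}\bigl(d_{D-1}-yc_Dq^{n-D}\bigr).
\end{equation}
As $d_{D-1}$ and $c_D$ are not both zero, this vanishes for at most one
$n$. Since $\deg P_n=n$, the expansion of $xP_n$ in the $P_k$ is
unique, and there is no shorter recurrence relation.
\end{remark}

In particular cases the whole recurrence is visible in \eqref{eq:G}.

\begin{example}
For the discrete $q$-Hermite I polynomials we have $A=1$, $b_n=0$, and
$\lambda_n=q^{n-1}(1-q^n)$. The terms after the fraction in
\eqref{eq:G} add up to $(y+t-yt^2)G(qt)$. Hence
\[
xP_n=P_{n+1}+yq^nP_n+q^{n-1}(1-q^n)P_{n-1}
-yq^{n-2}(1-q^n)(1-q^{n-1})P_{n-2},
\]
which is the recurrence \cite[Theorem~4.3]{KS} for the discrete big
$q$-Hermite polynomials.
\end{example}

\section{Other infinite products}
\label{sec:other}

In \S~\ref{sec:gf} it mattered only that the factor $E(t)=(yt)_\infty$
has a polynomial ratio $E(t)/E(qt)$. In this section we allow any
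factor with this property.

\begin{thm}
\label{thm:gen}
Let $E(t)$ be a power series, independent of $x$, such that $E(0)=1$
and $E(t)=\rho(t)E(qt)$ for a polynomial $\rho$ of degree at most
$\ell$, where $\ell\ge1$. If $(yt)_\infty$ is replaced by $E(t)$, then
Theorem~\ref{thm:main} holds with
\[
d=\max(r\ell+2,\;s\ell+3,\;\ell+1).
\]
\end{thm}

\begin{proof}
Multiplying \eqref{eq:F} by $E(t)$ gives
\[
AxG(t)=\frac{G(t)-G(qt)}{t}+\frac{1-\rho(t)}{t}G(qt)
+\sum_{j\ge0}(c_j+d_jq^jt)\,G(q^jt)\prod_{i=0}^{j-1}\rho(q^it).
\]
Since $\rho(0)=1$, the multipliers of the $G(q^jt)$ after the first
fraction are polynomials in $t$. Their degrees are at most
$\max(\ell-1,r\ell,s\ell+1)=d-2$. Now apply \eqref{eq:coef}.
\end{proof}

For a positive integer $m$, the choice $E(t)=(yt^m)_\infty$ has
$\rho(t)=(yt^m)_m$ and $\ell=m^2$. This proves the following.

\begin{cor}[{\cite[Theorem 3.15]{KS}}]
With $(yt^m)_\infty$ in place of $(yt)_\infty$,
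Theorem~\ref{thm:main} holds for $d=\max(rm^2+2,sm^2+3,m^2+1)$.
\end{cor}

The second variant comes from inverting the base, so let $q\ne0$.

\begin{cor}
\label{cor:flip}
Let $p_{-1}=0$, $p_0=1$, and $p_{n+1}=(Ax-b_n)p_n-\lambda_np_{n-1}$.
Suppose that $b_n$ and $\lambda_n/(1-q^n)$ are polynomials in $q^{-n}$
of degrees $r$ and $s$, and that the second has no constant term. Then
the polynomials $P_n$ given by
\[
\sum_{n=0}^\infty P_n\frac{q^{\binom n2}t^n}{(q)_n}
=\frac1{(-yt)_\infty}\sum_{n=0}^\infty p_n\frac{q^{\binom n2}t^n}{(q)_n}
\]
satisfy a $d$-term recurrence relation with $d=\max(r+2,s+2,2)$.
\end{cor}

\begin{proof}
Put $Q=1/q$ and $t=-q\tau$. Then
$q^{\binom n2}t^n/(q)_n=\tau^n/(Q;Q)_n$, and the factor
$E(\tau)=1/(yq\tau;q)_\infty$ satisfies $E(\tau)=(1-y\tau)E(Q\tau)$.
Moreover $\lambda_n/(1-Q^n)=-q^n\lambda_n/(1-q^n)$ is a polynomial in
$Q^n$ of degree $s-1$. Use Theorem~\ref{thm:gen} in base $Q$ with
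$\ell=1$.
\end{proof}

\begin{remark}
The length printed in \cite[Theorem~3.6]{KS} is $\max(r+1,s+2)$, which
can be too small. Take $A=1$, $b_n=q^{-2n}$, and $\lambda_n=1-q^{-n}$,
so that $r=2$ and $s=1$. By \eqref{eq:last} in base $Q$ we have
$b_n^{(2)}=y^2Q^{2n-3}(1-Q^n)(1-Q^{n-1})$. Thus for $y\ne0$ four terms
are required, not three.
\end{remark}

\section{Askey-Wilson polynomials and mixed moments}
\label{sec:AW}

Let $x=\cos\theta$ and $\phi_j(a)=(ae^{i\theta},ae^{-i\theta})_j$ for
$0\le j\le\infty$. The Askey-Wilson polynomials are
\begin{equation}
\label{eq:AWdef}
p_m(x;a,b,c,d|q)=\frac{(ab,ac,ad)_m}{a^m}\sum_{j=0}^m
\frac{(q^{-m},abcdq^{m-1})_j}{(q,ab,ac,ad)_j}\,q^j\phi_j(a).
\end{equation}
For $0<q<1$ and $a,b,c,d\in(-1,1)$ their linear functional is
\begin{equation}
\label{eq:L}
\LL_{a,b,c,d}(f)=\frac{(q,ab,ac,ad,bc,bd,cd)_\infty}{2\pi(abcd)_\infty}
\int_0^\pi\frac{f(\cos\theta)\,(e^{2i\theta},e^{-2i\theta})_\infty}
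{\phi_\infty(a)\phi_\infty(b)\phi_\infty(c)\phi_\infty(d)}\,d\theta,
\end{equation}
and $\LL_{a,b,c,d}(1)=1$ by the Askey-Wilson integral \cite{AW}.

The continuous $q$-Hermite polynomials are given by
$\sum_N H_N(x|q)t^N/(q)_N=1/\phi_\infty(t)$. Define $\op(n,N)$ by
\begin{equation}
\label{eq:P}
(2x)^n=\sum_{N\ge0}\op(n,N)H_N(x|q).
\end{equation}
Josuat-Verg\`es \cite{JV} and Cigler and Zeng \cite{CZ} found the closed
form
\[
\op(n,N)=\sum_{j=0}^{h}(-1)^jq^{\binom{j+1}2}\qbinom{N+j}{j}
\left(\binom n{h-j}-\binom n{h-j-1}\right)
\]
when $h=(n-N)/2$ is a nonnegative integer; otherwise $\op(n,N)=0$.
This evaluation is quoted in \cite{KS} as well. The proof below uses
only \eqref{eq:P}.

\begin{thm}[{\cite[Theorem 2.4]{KS}}]
\label{thm:mixed}
Writing $N=\alpha+\beta+\gamma+\delta$, we have
\begin{align*}
\LL_{a,b,c,d}(x^np_m(x;a,b,c,d|q))
&=\frac{(ab,ac,ad)_m}{2^n}\sum_{\alpha,\beta,\gamma,\delta\ge0}
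a^{\alpha-m}b^\beta c^\gamma d^\delta\,\op(n,N)
\qbinom{N}{\alpha,\beta,\gamma,\delta}\\
&\quad\times
\frac{(bd,cd)_\alpha(bc)_{\alpha+\delta}(q^\alpha;q^{-1})_m}
{(abcd)_{\alpha+m}}.
\end{align*}
\end{thm}

The terms with $\alpha<m$ are zero, so $a\to0$ leaves only $\alpha=m$.
Renaming $(b,c,d)$ as $(a,b,c)$ then gives the dual $q$-Hahn formula in
\cite[Theorem~2.4]{KS}. The other two formulas there are its cases
$c=0$ and $b=c=0$.

The proof in \cite{KS} applies the connection coefficient formula of
Askey and Wilson four times, and uses the norms of five families.
Corteel, Jonnadula, Keating, and Kim \cite{CJKK} give a lattice path
model, also by bootstrapping. We assume no connection coefficients and
no norms.

Both sides of the theorem are rational in the parameters, so we may
take $a,b,c,d,q\in(0,1)$. Put $u=bcd$, $\LL=\LL_{0,b,c,d}$, and
\[
K(t)=\frac{(bt,ct,dt)_\infty}{\phi_\infty(t)},\qquad
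e_k(t)=\frac{t^k(uq^kt)_\infty}{(q)_k}.
\]
From \eqref{eq:L} and \eqref{eq:shift} we see that
\begin{equation}
\label{eq:K}
\LL_{a,b,c,d}(f)=\frac{\LL(fK(a))}{(au)_\infty},\qquad
\phi_j(t)K(t)=(bt,ct,dt)_jK(q^jt).
\end{equation}
Since $e_k(t)$ begins with $t^k/(q)_k$, there are unique polynomials
$R_k(x)$ such that, formally,
\begin{equation}
\label{eq:R}
K(t)=\sum_{k=0}^\infty R_k(x)e_k(t).
\end{equation}

The choice of $e_k$ comes from the continuous dual $q$-Hahn generating
function of Atakishiyeva and Atakishiyev \cite{AA}, which is also
\cite[Theorem~2.9]{KS}. We do not need that result, because
\eqref{eq:R} is our definition of $R_k$. The ideas of integrating a
generating function against a weight with fewer parameters, and of
absorbing $\phi_j(a)$ into the weight, are taken from Berg and Ismail
\cite{BI} and from \cite{AW}.

\begin{lem}
\label{lem:RK}
For $|t|<1$, we have
$\LL(R_kK(t))=(bc,bd,cd)_k\,t^k(uq^kt)_\infty$.
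\end{lem}

\begin{proof}
The second identity in \eqref{eq:K} with $j=1$ says that $2xK=TK$, where
\[
(Tf)(t)=\frac{(1+t^2)f(t)-(1-bt)(1-ct)(1-dt)f(qt)}{t}.
\]
With $z=q^k$, set
\[
B_k=(b+c+d)z+\frac{uz}{q}(1-z-qz),\qquad
\Lambda_{k+1}=(1-qz)(1-bcz)(1-bdz)(1-cdz).
\]
Then $Te_k=e_{k-1}+B_ke_k+\Lambda_{k+1}e_{k+1}$, where $e_{-1}=0$.
Indeed, after division by $t^{k-1}(uqzt)_\infty/(q)_k$ this reads
\begin{multline*}
(1+t^2)(1-uzt)-z(1-bt)(1-ct)(1-dt)\\
=(1-uzt)\bigl((1-z)(1-uzt/q)+B_kt\bigr)+(1-bcz)(1-bdz)(1-cdz)t^2,
\end{multline*}
and both sides are $1-z+(b+c+d-u)zt+(1-(bc+bd+cd)z)t^2$. Comparing
coefficients of $e_k$ in $2xK=TK$, we get
\begin{equation}
\label{eq:Rrec}
2xR_k=R_{k+1}+B_kR_k+\Lambda_kR_{k-1},\qquad R_0=1,\quad R_{-1}=0.
\end{equation}

For $|t|<1$ the Taylor series of $K(t)$ converges uniformly in
$\theta$, so it may be integrated term by term. Taking $f=1$ in
\eqref{eq:K} gives $\LL(K(t))=e_0(t)$, that is,
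$\LL(R_k)=\delta_{k0}$. By \eqref{eq:Rrec} and induction on $i$, the
value of $\LL((2x)^iR_k)$ is $0$ for $i<k$, and is
$\Lambda_1\cdots\Lambda_k$ for $i=k$. As $R_i$ has leading term
$(2x)^i$, it follows that $\LL(R_iR_k)=(q,bc,bd,cd)_k\delta_{ik}$.
By \eqref{eq:R}, the two sides of the lemma have the same Taylor
series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
By \eqref{eq:K} and Lemma~\ref{lem:RK},
\[
\LL_{a,b,c,d}(R_\alpha\phi_j(a))
=\frac{(ab,ac,ad)_j}{(au)_\infty}\LL(R_\alpha K(aq^j))
=\frac{(ab,ac,ad)_j(bc,bd,cd)_\alpha}{(au)_{\alpha+j}}(aq^j)^\alpha.
\]
Insert this into \eqref{eq:AWdef}. The sum over $j$ is the
$q$-Vandermonde sum \cite[(II.7)]{GR}
\[
\sum_{j=0}^m\frac{(q^{-m},auq^{m-1})_j}{(q,auq^\alpha)_j}q^{(\alpha+1)j}
=\frac{(q^\alpha;q^{-1})_m}{(auq^\alpha)_m},
\]
and therefore
\begin{equation}
\label{eq:Rp}
\LL_{a,b,c,d}(R_\alpha p_m)=(ab,ac,ad)_m\,a^{\alpha-m}
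\frac{(bc,bd,cd)_\alpha(q^\alpha;q^{-1})_m}{(abcd)_{\alpha+m}}.
\end{equation}

Next divide \eqref{eq:R} by $(bt,ct,dt)_\infty$. Expand
$1/(bt)_\infty$, $1/(ct)_\infty$, and
$(bcdq^\alpha t)_\infty/(dt)_\infty$ by the $q$-binomial theorem
$(vw)_\infty/(w)_\infty=\sum_k(v)_kw^k/(q)_k$ \cite[(II.3)]{GR}. The
coefficient of $t^N/(q)_N$ is
\[
H_N(x|q)=\sum_{\alpha+\beta+\gamma+\delta=N}
\qbinom{N}{\alpha,\beta,\gamma,\delta}
b^\beta c^\gamma d^\delta(bcq^\alpha)_\delta\,R_\alpha(x).
\]
Substitute this in \eqref{eq:P}, multiply by $p_m$, and apply
\eqref{eq:Rp}. Since
$(bc)_\alpha(bcq^\alpha)_\delta=(bc)_{\alpha+\delta}$, the theorem
follows.
\end{proof}

\end{document}
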